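\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}_\beta}
\newcommand{\J}{\mathcal{J}_\beta}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\ts}{\theta^\star}
\newcommand{\rloc}{r_{\mathrm{loc}}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof that the generalized method of moments\\ is (almost) efficient at low SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balanov, Bendory, and Edidin proved that, in Gaussian latent-variable models, the optimally weighted generalized method of moments of order $L$ captures the Fisher information up to an error $O(\SNR^{L+1})$. They deduced that it matches maximum likelihood as the signal-to-noise ratio (SNR) tends to zero, provided $L$ is at least the local identifiability order. We give an elementary proof of their theorem, about a page long. The score is a smooth function of the rescaled observation $\sqrt{\SNR}\,y$ and grows at most linearly, so a single Taylor polynomial approximates it on the whole sample space. No expansion of the likelihood ratio, of its reciprocal, or of the Fisher information is needed. Taking one more Taylor term identifies the leading coefficient of the lost information in terms of a cumulant of the latent signal.
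\end{abstract}

\section{Introduction}

In Gaussian mixtures, multi-reference alignment, and cryo-electron microscopy, each observation is a noisy image of a signal under an unknown linear map. When the noise is strong, these maps cannot be recovered, and the signal has to be estimated from the marginal law of the data.

\paragraph{Likelihood and moments.}
The maximum-likelihood estimator (MLE) is efficient for this task but expensive to compute. The generalized method of moments (GMoM)~\cite{Hansen} needs only a fixed list of empirical moments, and in general it loses information. Balanov, Bendory, and Edidin~\cite{BBE} showed that the relative loss disappears at low SNR. The purpose of this paper is to prove their theorem by a much shorter route.

\subsection{Problem formulation}

The data $y_1,\dots,y_n\in\R^d$ are independent copies of
\begin{equation}\label{eq:model}
    Y=\beta A(Z)\ts+\xi,\qquad \xi\sim\mathcal N(0,I_d),\qquad \SNR=\beta^2.
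\end{equation}
Here $\ts\in\R^m$ is unknown, and $A(Z)\in\R^{d\times m}$ is an unobserved random matrix with a known law, independent of $\xi$. Different parameters may give the same law of $Y$. Errors are therefore measured in the normal space $W\subseteq\R^m$ to the set of parameters equivalent to $\ts$.

\paragraph{Relative efficiency.}
Let $\I$ be the Fisher information on $W$, and let $\J$ be the information of optimally weighted GMoM using all moments of order at most $L$; both are defined in Section~\ref{sec:prelim}. Their inverses are the asymptotic covariances of the two estimators. As in~\cite{BBE}, we compare them through
\begin{equation}\label{eq:losses}
    \mathcal E_{\op}=\bigl\|\I^{1/2}(\J^{-1}-\I^{-1})\I^{1/2}\bigr\|_{\op},
    \qquad
    \mathcal E_{\mathrm{tr}}=\frac{\tr \J^{-1}}{\tr \I^{-1}}-1.
\end{equation}

\subsection{Main results}

\subsubsection{The efficiency theorem}

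Let $\rloc$ be the number of moment orders needed to detect every direction in $W$.

\begin{thm}[Informal statement; due to~\cite{BBE}]
The gap $\I-\J$ is positive semidefinite and has norm $O(\SNR^{L+1})$. If $L\ge\rloc$, then $0\le\mathcal E_{\mathrm{tr}}\le\mathcal E_{\op}=O(\SNR^{L+1-\rloc})$.
\end{thm}

The formal version is Theorem~\ref{thm:main}. It contains the main result of~\cite{BBE}, which is Theorem~3.1 there, and its proof is all of Appendix~\ref{app:main}. Two complements play no part in that proof. Proposition~\ref{prop:leading} computes the leading term of $\I-\J$, for which~\cite{BBE} gives an upper bound. Proposition~\ref{prop:normal} is the classical asymptotic normality statement that accompanies the theorem in~\cite[Theorem~1.1]{BBE}.

\subsubsection{The mechanism}

The gap $\I-\J$ is the mean-square error of the best approximation of the score by polynomials of degree at most $L$. Both this proof and the original one start from that identity. They then differ in two places.

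\paragraph{Approximating the score.}
In~\cite[Appendix~C]{BBE}, the likelihood ratio and its derivative are expanded in Hermite series in powers of $\beta$, with $L^p$ remainders. The reciprocal of the likelihood ratio is expanded next. The expansions are then multiplied, keeping track of the Hermite degree of each coefficient. We observe instead that
\[
    \nabla_\theta\log p_{\ts,\beta}(y)=F(\beta y,\beta^2)
\]
for one smooth function $F(u,s)$ of linear growth in $u$, and we expand in $u$ with $s$ held fixed. The Taylor polynomial has the right degree by construction. Its error is $O(\|\beta y\|^{L+1})$ for \emph{every} $y$, so it can be integrated directly against the true law of $Y$.

\paragraph{Bounding the information from below.}
To turn the absolute error into a relative one, \cite{BBE} splits $W$ into layers and derives block asymptotics for $\I$ (Proposition~2.10 and Corollary~2.11 there). We bound the smaller matrix $\J$ instead. It is given by an explicit formula, from which the bound follows in one line.

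\subsection{Related work}

The projection identity is classical, and we claim no novelty for it. See Jarrett~\cite{Jarrett} and Carron~\cite{Carron} for polynomial moments, and Carrasco and Florens~\cite{CF} and Zachariah and Stoica~\cite{ZS} for general moment conditions.

Writing the log-likelihood of a Gaussian mixture as a cumulant generating function and expanding it at high noise is an idea of Fan, Sun, Wang, and Wu~\cite{FSWW} and of Katsevich and Bandeira~\cite{KB}. Our Lemma~\ref{lem:taylor} starts from the same representation. Those works expand the population likelihood in the inverse noise level, and~\cite{FSWW,FLSWX} derive the scaling of the Fisher eigenvalues in orbit recovery. Here no coefficient of an expansion has to be identified. In a different setting, Gatmiry, Kelner, and Lee~\cite{GKL} approximate the spatial score $\nabla_y\log p$ of a Gaussian mixture by polynomials, using derivative bounds for posterior means.

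The later paper~\cite{BBE2} develops likelihood-ratio expansions for more general models in order to study sample complexity. We know of no proof of Theorem~\ref{thm:main} other than the one in~\cite{BBE}.

\section{Statistical model and preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We abbreviate $A=A(Z)$ and write $\phi$ for the standard Gaussian density. Symmetric tensors are written in orthonormal coordinates for the Frobenius norm. The space of polynomials on $\R^d$ of degree at most $L$ is $\Pol_L$. Constants $c,C>0$ may change from line to line. They may depend on $L$, $W$, $\ts$, and the law of $A$, but never on $\beta\in(0,1]$.

\subsection{Likelihood and Fisher information}

\begin{assum}[Bounded latent maps]\label{ass:bounded}
There is $a<\infty$ such that $\|A\|_{\op}\le a$ almost surely.
\end{assum}

This is part of~\cite[Assumption~2.2]{BBE}, and it is the only hypothesis on the model that Theorem~\ref{thm:main} needs. In particular, $W$ may be any nonzero subspace of $\R^m$ in that theorem. For $\beta\le1$ we have $\|Y\|\le a\|\ts\|+\|\xi\|$, so
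\begin{equation}\label{eq:moments}
    \sup_{0<\beta\le1}\E\|Y\|^k<\infty\qquad\text{for every }k\ge1.
\end{equation}
The density at a parameter $\theta\in\R^m$ is $p_{\theta,\beta}(y)=\E\,\phi(y-\beta A\theta)$. The score in a direction $h\in W$ and the Fisher information on $W$ are defined by
\[
    S_h(y)=\langle h,\nabla_\theta\log p_{\ts,\beta}(y)\rangle,
    \qquad
    h^\top\I h=\E\,S_h(Y)^2.
\]

\subsection{Moment features and local identifiability}

Let $H_k(y)=\nabla_t^{\otimes k}e^{\langle t,y\rangle-\|t\|^2/2}\big|_{t=0}$ be the Hermite tensors, and let $\psi=(H_1,\dots,H_L)$ be the feature vector. Since $H_k(y)$ equals $y^{\otimes k}$ plus terms of lower degree, the constant $1$ and the coordinates of $\psi$ form a basis of $\Pol_L$. Differentiating the identity $\E\,e^{\langle t,x+\xi\rangle-\|t\|^2/2}=e^{\langle t,x\rangle}$ at $t=0$ gives $\E H_k(x+\xi)=x^{\otimes k}$. Hence the mean of $\psi$ under $p_{\theta,\beta}$ is
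\begin{equation}\label{eq:M}
    M(\theta)=\bigl(\beta T_1(\theta),\dots,\beta^LT_L(\theta)\bigr),
    \qquad T_k(\theta)=\E\,(A\theta)^{\otimes k}.
\end{equation}
The GMoM information is
\[
    \J=G^\top\Sigma^{-1}G,\qquad G=DM(\ts)\big|_W,\qquad \Sigma=\operatorname{Cov}\psi(Y).
\]
The matrix $\Sigma$ is invertible for every $\beta$, because $Y$ has a density and a nonconstant polynomial cannot be almost surely constant.

The \emph{local identifiability order} $\rloc$ is the least $r$ for which the linear map $h\mapsto(DT_k(\ts)[h])_{k\le r}$ is injective on $W$.

\section{Statistical efficiency of the method of moments}\label{sec:results}

\subsection{Optimal weighting}

\begin{thm}[Information gap and relative efficiency]\label{thm:main}
Suppose Assumption~\ref{ass:bounded} holds, and let $L\ge1$. There is a constant $C$ such that the following hold for all $0<\beta\le1$.
\begin{enumerate}
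    \item \emph{(Information gap.)} The matrix $R_\beta=\I-\J$ satisfies
    \[
        0\preceq R_\beta\preceq C\,\SNR^{L+1}I_W.
    \]
    \item \emph{(Relative efficiency.)} If $L\ge\rloc$, then $\I$ and $\J$ are positive definite, and
    \[
        \I^{1/2}\J^{-1}\I^{1/2}=I_W+\widetilde R_\beta,
        \qquad
        0\preceq\widetilde R_\beta\preceq C\,\SNR^{L+1-\rloc}I_W.
    \]
    In particular, $0\le\mathcal E_{\mathrm{tr}}\le\mathcal E_{\op}\le C\,\SNR^{L+1-\rloc}$.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:main}.

\subsection{The leading term of the gap}

Let $\kappa_k(\theta)=\nabla_u^{\otimes k}\log\E\,e^{\langle u,A\theta\rangle}\big|_{u=0}$ be the $k$-th cumulant tensor of the latent signal. The next result, proved in Appendix~\ref{app:leading}, shows that the first omitted cumulant governs the lost information.

\begin{proposition}[Leading term]\label{prop:leading}
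Under Assumption~\ref{ass:bounded}, for every $L\ge1$ and $h\in W$,
\[
    \lim_{\beta\to0}\frac{h^\top R_\beta h}{\SNR^{L+1}}
    =\frac{\|D\kappa_{L+1}(\ts)[h]\|_F^2}{(L+1)!}.
\]
\end{proposition}

Thus the exponent in part~1 of Theorem~\ref{thm:main} is attained exactly when $D\kappa_{L+1}(\ts)$ is nonzero on $W$. For example, if $d=m=1$ and $A=\pm1$ with equal probabilities, then $\kappa_4(\theta)=-2\theta^4$. For $L=3$ and $\ts\ne0$ this gives $R_\beta\sim\frac83(\ts)^6\,\SNR^4$.

\subsection{Asymptotic normality}

It remains to connect the two matrices with the two estimators. Let $\Theta\subset\R^m$ be compact, with $\ts$ in its interior. Write $\theta\sim\theta'$ if $p_{\theta,\beta}=p_{\theta',\beta}$, and let $[\ts]\subseteq\Theta$ be the class of $\ts$. The MLE and the GMoM estimator minimize over $\Theta$, respectively,
\begin{equation}\label{eq:criteria}
    -\frac1n\sum_{i=1}^n\log p_{\theta,\beta}(y_i)
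    \qquad\text{and}\qquad
    \frac12\bigl(M_n-M(\theta)\bigr)^\top\Omega_n\bigl(M_n-M(\theta)\bigr),
\end{equation}
where $M_n=\frac1n\sum_i\psi(y_i)$ and the symmetric weights $\Omega_n$ converge to $\Sigma^{-1}$ in probability.

\begin{assum}[Local representatives]\label{ass:slice}
For every $\varepsilon>0$, each $\theta\in\Theta$ close enough to $[\ts]$ is equivalent to $\ts+w$ for some $w\in W$ with $\|w\|<\varepsilon$.
\end{assum}

This spells out the choice of representatives made in~\cite[Appendix~B.2]{BBE}. Lemma~\ref{lem:slice} shows that it holds for almost every $\ts$ in every model.

\begin{proposition}[Asymptotic normality]\label{prop:normal}
Fix $\beta\in(0,1]$ and $L\ge\rloc$, and suppose Assumptions~\ref{ass:bounded} and~\ref{ass:slice} hold. With probability tending to one, the MLE is equivalent to $\ts+\widehat w_n$, where $\widehat w_n\in W$ and $\sqrt n\,\widehat w_n\to\mathcal N(0,\I^{-1})$ in distribution. If, in addition, $T_1,\dots,T_L$ determine $[\ts]$ within $\Theta$, the same holds for GMoM with covariance $\J^{-1}$.
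\end{proposition}

For generic $\ts$, the additional condition is the meaning of $L\ge r_{\mathrm{glob}}$ in~\cite{BBE}. The proof is the textbook one and is given in Appendix~\ref{app:normal}.

\section{Discussion and outlook}

The efficiency of moments at low SNR comes from one structural fact: up to a factor free of $\theta$, the likelihood depends on the observation only through the small vector $\beta y$. The layered block asymptotics of~\cite{BBE}, and its results on other weightings, are separate statements that we have neither used nor reproved.

\paragraph{Nonlinear signals.}
Replace $A\theta$ by a function $x(Z,\theta)$ that is $C^1$ in $\theta$, with $x$ and $D_\theta x$ uniformly bounded near $\ts$. Formula~\eqref{eq:F} below still holds, with $X=x(Z,\ts)$ and $A=D_\theta x(Z,\ts)$. The proof of Theorem~\ref{thm:main} uses only that these two are bounded, so the theorem extends to such signals. This answers the efficiency question of~\cite[Section~4]{BBE} for nonlinear signals in Gaussian noise.

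\paragraph{Other noise laws and joint limits.}
For general additive noise the score has no representation of the above form, and our argument does not apply as it stands. We also do not address the regime in which $n\to\infty$ and $\beta\to0$ together.

\appendix
\section*{Appendix}

\paragraph{Appendix organization.}
Appendix~\ref{app:main} is the complete proof of Theorem~\ref{thm:main}. Appendices~\ref{app:leading} and~\ref{app:normal} prove the two complements.

\section{Efficiency of optimally weighted GMoM}\label{app:main}

\subsection{Projection of the score}

\begin{lem}[Classical projection identity]\label{lem:proj}
For every $h\in W$,
\[
    h^\top R_\beta h=\min_{q\in\Pol_L}\E\bigl(S_h(Y)-q(Y)\bigr)^2.
\]
\end{lem}

\begin{proof}
For $\theta$ in a bounded set, $\|\nabla_\theta p_{\theta,\beta}(y)\|\le C(1+\|y\|)e^{-\|y\|^2/4}$. We may therefore differentiate $\int p_{\theta,\beta}=1$ and $\int\psi\,p_{\theta,\beta}=M(\theta)$ under the integral sign. With $g=\psi(Y)-M(\ts)$, this gives $\E S_h=0$ and $\E[gS_h]=Gh$. The space $\Pol_L$ is spanned by $1$ and the coordinates of $g$, and $g$ has mean zero and covariance $\Sigma$. So the orthogonal projection of $S_h$ onto $\Pol_L$ is $g^\top\Sigma^{-1}Gh$, whose second moment is $h^\top\J h$. The claim is now Pythagoras' theorem.
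\end{proof}

\subsection{Polynomial approximation of the score}

\begin{lem}[Global Taylor bound]\label{lem:taylor}
For each $0<\beta\le1$ there is a polynomial map $Q_\beta:\R^d\to\R^m$ of degree at most $L$ such that
\[
    \|\nabla_\theta\log p_{\ts,\beta}(y)-Q_\beta(y)\|\le C\|\beta y\|^{L+1}
    \qquad\text{for all }y\in\R^d.
\]
\end{lem}

\begin{proof}
Expanding the square in the Gaussian density gives
\[
    p_{\theta,\beta}(y)=\phi(y)\,\E\,e^{\langle\beta y,A\theta\rangle-\beta^2\|A\theta\|^2/2}.
\]
Hence, with $X=A\ts$, the score is $\nabla_\theta\log p_{\ts,\beta}(y)=F(\beta y,\beta^2)$, where
\begin{equation}\label{eq:F}
    F(u,s)=\frac{\E\bigl[A^\top(u-sX)\,e^{\langle u,X\rangle-s\|X\|^2/2}\bigr]}
                {\E\bigl[e^{\langle u,X\rangle-s\|X\|^2/2}\bigr]}.
\end{equation}
Since $A$ and $X$ are bounded and the denominator is positive, $F$ is smooth on $\R^d\times\R$. Since $F$ is a weighted average of the vectors $A^\top(u-sX)$, it satisfies $\|F(u,s)\|\le C(1+\|u\|)$ for $0\le s\le1$.

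Let $P_s$ be the Taylor polynomial of degree $L$ of $F(\cdot,s)$ at $u=0$. We claim that
\[
    \|F(u,s)-P_s(u)\|\le C\|u\|^{L+1}\qquad\text{for all }u\in\R^d,\ 0\le s\le1.
\]
The derivatives of $F$ of order at most $L+1$ are bounded on the compact set $\{\|u\|\le1,\ 0\le s\le1\}$. For $\|u\|\le1$, the claim is thus Taylor's theorem. For $\|u\|\ge1$, both $F(u,s)$ and $P_s(u)$ have norm at most $C\|u\|^L$, the first by linear growth and the second because its coefficients are bounded. Now take $Q_\beta(y)=P_{\beta^2}(\beta y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $h\in W$ be a unit vector.

\paragraph{Step 1: The gap is small.}
Take $q=\langle h,Q_\beta\rangle$ in Lemma~\ref{lem:proj}. By Lemma~\ref{lem:taylor} and~\eqref{eq:moments},
\[
    0\le h^\top R_\beta h\le C\beta^{2L+2}\,\E\|Y\|^{2L+2}\le C\beta^{2L+2}.
\]
This proves part~1.

\paragraph{Step 2: The moment information is large.}
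Let $r=\rloc\le L$. By~\eqref{eq:moments}, $\|\Sigma\|_{\op}\le\E\|\psi(Y)\|^2\le C$. Hence, by~\eqref{eq:M},
\[
    h^\top\J h\ge\frac{\|Gh\|^2}{C}
    =\frac1C\sum_{k=1}^L\beta^{2k}\|DT_k(\ts)[h]\|_F^2
    \ge\frac{\beta^{2r}}C\sum_{k=1}^r\|DT_k(\ts)[h]\|_F^2
    \ge c\beta^{2r}.
\]
The last inequality is the injectivity that defines $\rloc$.

\paragraph{Step 3: Comparison.}
Steps 1 and 2 give $0\prec\J\preceq\I\preceq(1+\varepsilon)\J$ with $\varepsilon=C\beta^{2(L+1-r)}$. Inversion reverses the order of positive definite matrices, so $\I^{-1}\preceq\J^{-1}\preceq(1+\varepsilon)\I^{-1}$. Multiplying on both sides by $\I^{1/2}$ gives $0\preceq\widetilde R_\beta\preceq\varepsilon I_W$. Finally, by~\eqref{eq:losses}, $\mathcal E_{\op}=\|\widetilde R_\beta\|_{\op}$, and $\mathcal E_{\mathrm{tr}}=\tr(\I^{-1}\widetilde R_\beta)/\tr\I^{-1}$ lies in $[0,\mathcal E_{\op}]$. This proves part~2.\qed

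\section{Proof of Proposition~\ref{prop:leading}}\label{app:leading}

Apply Lemma~\ref{lem:taylor} with $L+1$ in place of $L$, and let $f_s$ be the homogeneous part of degree $L+1$ of $\langle h,P_s\rangle$. Then
\[
    S_h(y)=q_\beta(y)+\beta^{L+1}f_{\beta^2}(y)+O(\|\beta y\|^{L+2}),\qquad q_\beta\in\Pol_L.
\]
By Lemma~\ref{lem:proj}, the triangle inequality, and~\eqref{eq:moments},
\[
    \beta^{-(L+1)}(h^\top R_\beta h)^{1/2}
    =\operatorname{dist}_{L^2(p_{\ts,\beta})}(f_{\beta^2},\Pol_L)+O(\beta).
\]
The Gram matrix of the monomials of degree at most $L$ is invertible for all $\beta$, including $\beta=0$. So the distance on the right depends continuously on the coefficients of $f_{\beta^2}$ and on finitely many moments of $Y$. It therefore tends to $\operatorname{dist}_{L^2(\phi)}(f_0,\Pol_L)$.

Since $F(u,0)=\nabla_\theta\log\E\,e^{\langle u,A\theta\rangle}\big|_{\theta=\ts}$, we have $f_0(y)=\langle B,y^{\otimes(L+1)}\rangle/(L+1)!$ with $B=D\kappa_{L+1}(\ts)[h]$. Modulo $\Pol_L$, we may replace $y^{\otimes(L+1)}$ by $H_{L+1}(y)$. By the standard orthogonality relations for Hermite polynomials, $\langle B,H_{L+1}\rangle$ is orthogonal to $\Pol_L$ in $L^2(\phi)$ and has squared norm $(L+1)!\,\|B\|_F^2$. The squared distance is thus $\|B\|_F^2/(L+1)!$.\qed

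\section{Consistency and asymptotic normality}\label{app:normal}

\subsection{Proof of Proposition~\ref{prop:normal}}

Note that $|\log p_{\theta,\beta}(y)|$ and each of its $\theta$-derivatives are bounded by a polynomial in $\|y\|$, uniformly on $\Theta$. For the derivatives, this is because each ratio $\partial_\theta^\alpha p_{\theta,\beta}/p_{\theta,\beta}$ is a weighted average of polynomials in $y$ of degree at most $|\alpha|$ with bounded coefficients.

\paragraph{Step 1: Consistency.}
Sample means of functions that are continuous in a compact parameter and have an integrable envelope converge uniformly in probability~\cite[Lemma~2.4]{NM}. Hence both criteria in~\eqref{eq:criteria} converge uniformly on $\Theta$ to continuous limits. The first limit is a Kullback--Leibler divergence plus a constant, and the second is a positive definite form in $M(\ts)-M(\theta)$. Under the stated hypotheses, each is minimized exactly on $[\ts]$. By compactness, the distance from the estimator to $[\ts]$ tends to zero in probability. Assumption~\ref{ass:slice} then gives an equivalent point $\ts+\widehat w_n$ with $\widehat w_n\to0$ in probability.

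\paragraph{Step 2: Linearization.}
Let $\ell_n(w)$, $w\in W$, be the criterion at $\ts+w$, and let $\mathcal K=\I$ or $\mathcal K=\J$ accordingly. By Theorem~\ref{thm:main}, $\mathcal K\succ0$. The criteria are constant on classes, so $\nabla\ell_n(\widehat w_n)=0$ with probability tending to one. The central limit theorem and the law of large numbers give
\[
    \sqrt n\,\nabla\ell_n(0)\xrightarrow{\mathcal D}\mathcal N(0,\mathcal K),
    \qquad \nabla^2\ell_n(0)\xrightarrow{\mathbb P}\mathcal K.
\]
For the MLE, the second limit uses the identity obtained by differentiating $\int p_{\theta,\beta}=1$ twice. For GMoM, $\nabla\ell_n(0)=-G^\top\Omega_n(M_n-M(\ts))$ and $\nabla^2\ell_n(0)=G^\top\Omega_nG+o_{\mathbb P}(1)$. In both cases the third derivatives of $\ell_n$ are $O_{\mathbb P}(1)$ uniformly near $0$. Hence $0=\nabla\ell_n(0)+(\mathcal K+o_{\mathbb P}(1))\widehat w_n$, and Slutsky's theorem finishes the proof.\qed

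\subsection{Existence of local representatives}

\begin{lem}\label{lem:slice}
Let $W$ be the normal space to $[\ts]$ at $\ts$. Assumption~\ref{ass:slice} holds in each of the following cases.
\begin{enumerate}
    \item The classes are the orbits of a group of isometries, and the quotient map $\pi$ is a submersion near $\ts$, as in~\cite[Assumption~2.4]{BBE}.
    \item The model satisfies Assumption~\ref{ass:bounded}, and $\ts$ lies outside a certain proper algebraic subset of $\R^m$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case, an isometry moves any point near $[\ts]$ to an equivalent point near $\ts$, and $w\mapsto\pi(\ts+w)$ is a local diffeomorphism from $W$ to the quotient.

In the second case, $\theta\sim\theta'$ if and only if $T_j(\theta)=T_j(\theta')$ for all $j$, because $A\theta$ and $A\theta'$ are bounded. By Hilbert's basis theorem, finitely many $j$ suffice. So the classes are the fibers of a polynomial map $\Phi=(T_1,\dots,T_k)$. Let $\mathcal V$ be the Zariski closure of its image. The dimension of $\mathcal V$ is the generic rank of $D\Phi$, and off a proper algebraic subset $\mathcal V$ is a manifold of that dimension~\cite[Chapters~2--3]{BCR}. Hence, for $\ts$ outside a proper algebraic set, $\Phi$ is a submersion into $\mathcal V$ near $\ts$, and $W=(\ker D\Phi(\ts))^\perp$. Then $w\mapsto\Phi(\ts+w)$ is a local diffeomorphism from $W$ to $\mathcal V$. If $\theta\in\Theta$ is near $[\ts]$, then $\Phi(\theta)$ is near $\Phi(\ts)$, so it equals $\Phi(\ts+w)$ for a small $w\in W$.
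\end{proof}

\end{document}
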